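# The Update Cost of Space-Optimal Set Sketches

Claude

*Autonomous unpublished manuscript*

## Abstract

A set sketch maintains a set $S\subseteq[u]$ under insertions and deletions, and recovers $S$ whenever $|S|\le d$. It needs essentially $B=\log\binom ud$ bits. We determine the price of approaching this bound. For $u=d^{1+\Theta(1)}$, logarithmic word size and polynomially small failure probability, the optimal cell-probe update cost with $(1+\varepsilon)B$ bits is $\Theta(\log(1/\varepsilon))$. This holds all the way down to $O(1)$ words of redundancy.

The lower bound is unconditional. It applies to adaptive, nonlinear, history-dependent, randomized and amortized structures. Earlier lower bounds covered only restricted classes of sketches.

We also construct a linear sketch with $(1+\varepsilon)B+o(d)$ bits, update time $O(\log(1/\varepsilon))$ and decoding time $O(d\log(1/\varepsilon))$, without idealized hash functions. For polynomial universes, this gives $B+o(d)$ bits with update time $O(\log\log d)$. With cells of about $B/d$ bits, our bounds on the number of cells changed agree in the leading constant.

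## 1. Introduction

### 1.1 The problem and previous results

A *set sketch with capacity $d$* maintains a set $S\subseteq[u]$ under insertions of absent keys and deletions of present keys. The set may grow beyond $d$. For every fixed update sequence ending with $|S|\le d$, decoding must return $S$ with probability at least $1-\delta$.

A sketch is *linear* if it is the XOR of vectors assigned to the keys of $S$. The XOR of two such sketches represents the symmetric difference, so linear sketches solve set reconciliation.

Logarithms are binary, $h$ is the binary entropy function, and
$$B=\log\binom ud,\qquad b=B/d.$$

Algebraic sketches use about $d\log u$ bits and rewrite all of them on each update [MTZ]. Invertible Bloom lookup tables [GM] have constant update time but waste a constant factor in space. Houen, Pagh and Walzer [HPW] reduced their space to $1.23\,d\log u$ bits. Three recent papers go further. The table assumes $\delta=1/\mathrm{poly}(d)$, except that [XYZ] is stated for fixed $\delta$ and random keys.

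| Sketch | Bits | Update | Decoding |
|---|---|---|---|
| [HPW] | $1.23\,d\log u$ | $O(1)$ | $O(d)$ |
| Xu et al. [XYZ], fixed $\varepsilon$ | $(1+\varepsilon)d\log u$ | $O(\log\frac1\varepsilon)$ | $O(d\log u\log^{3/2}\frac1\varepsilon)$ |
| Klausen, Pagh, Walzer [KPW], fixed $\varepsilon$, $u\ge d^{1+\Omega(1)}$ | $(1+\varepsilon)B$ | $O(\varepsilon^{-3})$ | $O(d\varepsilon^{-3})$ |
| Liu et al. [LXYZ] | $B+O(d)+\log^{O(1)}u$ | $\log^{O(1)}u$ | $d\,e^{O((\log\log u)^2)}$ |
| **Theorem 2** | $(1+\varepsilon)B+o(d)$ | $O(\log\frac1\varepsilon)$ | $O(d\log\frac1\varepsilon)$ |

Can a sketch have both $(1+o(1))B$ bits and constant update time? Two restricted negative answers are known.

* [KPW] prove a lower bound for peeling-based sketches. They describe it as not particularly robust, but suspect that it points to a real barrier.
* [XYZ] find the exact trade-off for a fixed number of writes, which is of order $\log(1/\varepsilon)$. They assume that each key has predetermined write locations and that the memory depends only on the current set.

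Such restrictions can matter. The nonadaptive streaming lower bounds of Larsen, Nelson and Nguyen [LNN] were circumvented by an adaptive algorithm of Alman and Yu [AY]. A general sketch might buffer updates, choose where to write, or continually re-encode its memory.

### 1.2 New results

For the lower bound, the memory has $m$ cells of $w$ bits, and $M=mw$. The algorithm has free access to a random string $\rho$, to the number of updates so far, and to the whole memory. It pays only for cells that it *changes*.

It has *amortized cost* $t$ if every fixed sequence of $k$ updates from the empty set costs at most $tk$ in expectation. It has *expected cost* $t$ if each update of every fixed sequence costs at most $t$ in expectation.

**Theorem 1 (unconditional lower bound).** Consider any set sketch with $M\le(1+\varepsilon)B$, where $\varepsilon\ge0$. Put $\eta=\varepsilon+\delta+d/u+1/d$.

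**(a)** If $\Lambda=\min\{\log(1/\eta),w\}$ exceeds an absolute constant, the amortized cost is $\Omega(\Lambda b/w)$. This holds even if the set never has more than $2d$ elements.

**(b)** If $\eta\to0$ and $\log(1/\eta)=o(\sqrt w)$, the expected cost is at least $(1-o(1))\frac bw\ln(1/\eta)$.

**Theorem 2 (efficient sketch).** There is an absolute $c>0$ with the following property. Fix $A\ge1$, and let $d$ be sufficiently large, $u\ge4d$ and $d^{-c}\le\varepsilon\le1/2$. There is a linear sketch with failure probability at most $d^{-A}$ that occupies
$$(1+\varepsilon)B+O\big(d/(\log d)^{1/3}\big)$$
bits, including all hash functions and tables. On a word RAM with $\Theta(\log u)$-bit words, updates take $O(\log(1/\varepsilon))$ time and decoding takes $O(d\log(1/\varepsilon))$ time, both in the worst case.

Suppose also that $u=d^{1+\Theta(1)}$ and $(\log d)^{-5/4}\le\varepsilon=o(1)$. Then the sketch can be stored in $(1+\varepsilon)B$ bits, in cells of $w=(1-o(1))b$ bits, so that an update changes at most
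$$\ln(1/\varepsilon)+\ln\ln(1/\varepsilon)+O(1)$$
cells. By Theorem 1(b), the leading constant is optimal.

**Theorem 3 (all redundancies).** Fix $A\ge1$ and $0<\gamma<1$. Suppose $d^{1+\gamma}\le u\le d^{1/\gamma}$ and $\gamma\log u\le w\le\gamma^{-1}\log u$. There is a constant $C$ such that, for large $d$ and $C/d\le\varepsilon\le1/2$, some linear sketch has at most $(1+\varepsilon)B$ bits, failure probability at most $d^{-A}$, and $O(\log(1/\varepsilon))$ probes per update. This sketch uses free randomness and decodes by exhaustive search.

In the setting of Theorem 3 we have $\eta=\varepsilon+d^{-\Omega(1)}$. Theorems 1 and 3 therefore show that **the optimal update cost is $\Theta(\log(1/\varepsilon))$ for every sufficiently small $\varepsilon\ge C/d$**.

In the same setting, Theorems 1 and 2 show that $O(1)$ wasted bits per key cost exactly $\Theta(\log\log d)$ time per update. For dictionaries, whose sets never exceed their capacity, the corresponding cost is $\Theta(\log^*d)$ [BFKKL, LLYZ]. Thus a temporary overflow by a factor of two makes the problem strictly harder.

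## 2. The lower bound

If every update writes $t$ random cells, then $d$ updates miss about an $e^{-td/m}$ fraction of the memory, and that fraction is wasted. This argument fails for a general algorithm, which may rewrite every cell during $d$ updates. We instead combine many *short* executions. They can be combined because an almost full memory has little room to remember its history.

All entropies in this section are conditioned on $\rho$. Fix an integer $\kappa\ge2$. Implicit constants may depend on $\kappa$, and $\eta$ is assumed small in terms of $\kappa$.

### 2.1 A full memory forgets its history

**Lemma 4.** We have $M\ge(1-O(\eta))B$, and there is $R=O(\eta M)$ with the following property. Consider a random update sequence of fixed length, independent of $\rho$. Suppose it ends with memory $s$ and a uniformly random $n$-subset $T\subseteq[u]$, where $d\le n\le\kappa d$. Let $Z$ be a uniformly random subset of $T$ of a fixed size at most $n-d$. Then
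$$H(s\mid T)\le R,\qquad H(s\mid Z)\ge M-R.$$

*Proof.* By data processing, it suffices to treat $|Z|=n-d$. Given $s$ and $Z$, delete $Z$ and decode. This recovers $T\setminus Z$ with probability at least $1-\delta$. Given $Z$, that set is uniform among $\binom{u-n+d}{d}$ possibilities. Since $s$ and $Z$ are independent given $T$, Fano's inequality gives
$$H(s\mid Z)-H(s\mid T)=I(s;T\mid Z)\ge B':=(1-\delta)\log\binom{u-\kappa d}{d}-1.$$
Here $B'\ge B-\delta B-O(d^2/u)-1\ge(1-O(\eta))B$. Both entropies on the left lie in $[0,M]$. Hence $M\ge B'$, and $R=M-B'$ works. ∎

This is our only use of correctness. The lower bound therefore also applies to reconciliation schemes in which $T$ is recovered from its sketch and a nearby set $Z$.

### 2.2 A deletion experiment

Let $n=\kappa d$ and let $(T,s)$ be as in Lemma 4. Given an integer $r$ with $2\le r=O(\log d)$, put
$$\ell=\lceil(1+1/\kappa)d/r\rceil.$$
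Delete a uniformly random $\ell$-subset of $T$, in increasing order, and call the resulting set and memory $(T^-,s^-)$. Let $\tau$ be the expected fraction of cells in which $s$ and $s^-$ differ. Since $n-\ell\ge d$, Lemma 4 gives
$$H(s\mid T)\le R,\qquad H(s^-\mid T^-)\le R.\tag{1}$$

Place the keys of $T$ in $n$ *slots*, in a uniformly random order $x=(x_1,\dots,x_n)$. Independently choose uniform $\ell$-subsets $Q_1,\dots,Q_r\subseteq[n]$. Write $Q=(Q_1,\dots,Q_r)$ and $J=\bigcup_jQ_j$. Then
$$\mathbb E|J|\ge n\big(1-e^{-(1+1/\kappa)/\kappa}\big)\ge(1+\Omega(1))d,$$
because $-\ln(1-1/\kappa)<1/\kappa+1/\kappa^2$.

The indicators of the events $i\in J$ are negatively associated. A Chernoff bound thus gives $\Pr[|J|<d]\le e^{-\Omega(d)}=O(\eta)$. Given $Q$, the tuple $x_{J^c}$ is a uniform subset of $T$ in uniformly random order. Lemma 4 now gives
$$H(s\mid Q,x_{J^c})\ge M-O(\eta M).\tag{2}$$

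### 2.3 Proof of Theorem 1(a)

Take $\kappa=2$ and $r=\lfloor\Lambda/3\rfloor$. We first show that $\tau>1/4$.

We define a Markov chain starting at $(T_0,s_0)=(T,s)$, with the slots filled according to $x$. Step $j$ has two parts.

1. Delete the keys currently in the slots $Q_j$, obtaining $(T_j^-,s_j^-)$. Use the same values of the update counter as in the deletion experiment.
2. Draw $(T_j,s_j)$ afresh from the conditional law of $(T,s)$ given $\rho$ and $(T^-,s^-)=(T_j^-,s_j^-)$. Put the keys $N_j=T_j\setminus T_j^-$ into the slots $Q_j$, in increasing order.

The second part is a time reversal used only in the analysis. Since $Q_j$ is independent of the past, the first part deletes a uniform subset. Hence $(T_j,s_j)_{j\le r}$ is a stationary Markov chain.

**Many cells agree at the two ends.** For fixed $\rho$, the transition operator is
$$Pf=\mathbb E\big[\,\mathbb E[f(T,s)\mid T^-,s^-]\ \big|\ T,s\big].$$
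It is self-adjoint and positive semidefinite, with norm at most one. Let $f_{c,v}$ indicate that cell $c$ contains $v$. Then $s_0$ and $s_j$ agree in cell $c$ with probability $\sum_v\langle f_{c,v},P^jf_{c,v}\rangle$.

Apply the spectral theorem and average over $c$ and $\rho$. The expected fraction of agreeing cells is then $\mathbb E[\lambda^j]$, for a random variable $\lambda\in[0,1]$ that does not depend on $j$.

Both $(s_0,s_1^-)$ and $(s_1,s_1^-)$ have the law of $(s,s^-)$, so $\mathbb E\lambda\ge1-2\tau$. Suppose that $\tau\le1/4$. By Jensen's inequality, the expected fraction $p$ of cells in which $s_0$ and $s_r$ agree satisfies
$$p\ge2^{-r}.\tag{3}$$
Describing the set of agreeing cells and the contents of the other cells gives
$$H(s_0\mid s_r)\le m\,h(p)+(1-p)M.\tag{4}$$

**The two ends share little information.** Put $N=(N_1,\dots,N_r)$. Given $(T_j^-,s_j^-)$, the set $N_j$ is independent of $(N_{<j},s_0,x,Q)$. By (1),
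$$H(N_j\mid N_{<j},s_0,x,Q)\ge H(T\mid T^-,s^-)\ge\log\binom{u-n+\ell}{\ell}-R.$$
Also $H(N)\le r\log\binom u\ell$. Hence
$$I(N;s_0,x,Q)\le rR+O(d^2/u)=O(r\eta M).$$
The set $T_r$ is determined by $(Q,x_{J^c},N)$. Using (1) and (2),
$$\begin{aligned}
H(s_0\mid s_r)&\ge H(s_0\mid T_r)-H(s_r\mid T_r)\\
&\ge H(s_0\mid Q,x_{J^c})-I(N;s_0,x,Q)-R\\
&\ge M-O(r\eta M).
\end{aligned}$$

Together with (4), this yields $p\le h(p)/w+O(r\eta)$. By (3),
$$h(p)\le p\log(e/p)\le p(r+2)\le pw/2.$$
Therefore $\eta^{1/3}\le p=O(\eta\log(1/\eta))$, which is false for small $\eta$. This proves $\tau>1/4$.

**Amortization.** Insert a uniform $2d$-set and then perform $r$ phases. Each phase deletes a uniform $\ell$-subset, in increasing order, and then inserts $\ell$ uniformly random absent keys. There are at most $4r\ell$ updates in total.

If the amortized cost is $t$, the deletions of some phase have expected cost at most $4t\ell$. The set at the start of that phase is uniform, so the preceding argument applies to it. Thus $4t\ell>m/4$, and $t=\Omega(rm/d)=\Omega(\Lambda b/w)$. No sequence used in the proof has a set larger than $2d$. ∎

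### 2.4 Proof of Theorem 1(b)

Time reversal loses a constant factor. To avoid the loss, we start all the short executions from the same memory.

Obtain $s$ by inserting $T$ in increasing order, and take $r=\lceil\kappa\ln(1/\eta)\rceil$. Let $s^j$ result from deleting the keys $x_{Q_j}$ from $s$. Let $U$ be the set of cells in which $s,s^1,\dots,s^r$ all agree. Put
$$V=(U,s|_U),\qquad p=\mathbb E|U|/m.$$
Given $x$ and $\rho$, the memories $s^j$ are independent and identically distributed. Jensen's inequality gives $p\ge(1-\tau)^r$.

Since $H(s\mid V)\le(1-p)M$, inequality (2) implies
$$H(V\mid Q,x_{J^c})\ge pM-O(\eta M).\tag{5}$$
On the other hand, for each $j$ the pair $(U,s^j)$ determines $V$. By (1),
$$H(V\mid Q,x_{Q_j^c})\le m\,h(p)+R.\tag{6}$$

We add up the bounds (6) as follows. Fix $Q$, and put $J_j=Q_j\setminus\bigcup_{i<j}Q_i$, $X_j=x_{J_j}$ and $Z=x_{J^c}$. Now $V$ is a function of $x$, so
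$$\begin{aligned}
H(V\mid Z)&=\sum_j I(V;X_j\mid Z,X_{<j})\\
&\le\sum_j\Big(I(X_{>j};X_j\mid Z,X_{<j})+I(V;X_j\mid x_{J_j^c})\Big)\\
&\le\sum_j\Big(|J_j|\log\frac u{u-n}+H(V\mid x_{Q_j^c})\Big).
\end{aligned}$$
The last step uses $J_j\subseteq Q_j$. It also uses that a coordinate of $x$, given any other coordinates, has entropy between $\log(u-n)$ and $\log u$. Averaging over $Q$ and applying (5) and (6), we get
$$p\le r\,h(p)/w+O(r\eta).\tag{7}$$

Suppose that, along a subsequence, the expected cost is $t\le(1-\alpha)\frac bw\ln(1/\eta)$ for a fixed $\alpha\in(0,1)$. Since $\tau\le t\ell/m$,
$$r\tau\le(1+1/\kappa+o(1))(1-\alpha)\ln(1/\eta),\qquad\tau\le2/\kappa.$$
Choose $\kappa$ large in terms of $\alpha$. Then $p\ge e^{-r\tau/(1-\tau)}\ge\eta^{1-\alpha/2}$. Consequently
$$r\,h(p)/w=O\big(p\log^2(1/\eta)/w\big)=o(p).$$
Now (7) gives $p=O(\eta\log(1/\eta))$, a contradiction. ∎

## 3. Peeling close to capacity in small blocks

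Suppose each key is assigned a tuple of cells. *Peeling* repeatedly finds a cell with exactly one remaining incidence, counted with multiplicity, and removes the corresponding key.

Spatial coupling lets peeling work with barely more cells than keys [KRU, W]. We need a quantitative version in which the number of keys is only polynomial in $1/\varepsilon$. The proof combines an exploration in the spirit of Janson and Łuczak [JL] with a potential argument in the spirit of Yedla et al. [YJNP]. Notation in this section is local.

**Lemma 5.** There are absolute constants $\varepsilon_0>0$ and $C_0\ge1$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $K\ge\varepsilon^{-C_0}$ and
$$t=\lceil\ln(1/\varepsilon)+\ln\ln(1/\varepsilon)\rceil+3.$$
There is a distribution on $t$-tuples from $(1+O(\varepsilon))K$ cells such that peeling at most $K$ keys with independent tuples leaves $O(K^{19/20})$ keys in expectation.

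*Proof.* Adding keys can only enlarge the unpeeled set, so assume there are exactly $K$. Put
$$W=\lceil10t/\varepsilon\rceil,\qquad L=\lceil W/\varepsilon\rceil,\qquad n=\Big\lceil\frac K{(1-\varepsilon)L}\Big\rceil,\qquad a=\frac{tK}{Ln}.$$
Then $(1-2\varepsilon)t\le a\le(1-\varepsilon)t$. Use $L+W-1$ layers of $n$ cells. Each key chooses $j\in[L]$ uniformly, and then $t$ independent uniform cells from layers $j,\dots,j+W-1$.

The notation $O^*(\cdot)$ hides a fixed power of $1/\varepsilon$. We choose $C_0$ last, large enough to dominate these factors.

**Step 1: exploration.** Give each key $t$ *key sockets*, and reveal their layers. For each key socket, create a *cell socket* in a uniform cell of the same layer. Matching key sockets to cell sockets uniformly within each layer produces the required distribution. Give every socket an independent uniform label in $[0,1]$.

We reveal the matching gradually. An unmatched socket is *active* in either of two cases:

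* it is a key socket, and its key already has a matched socket;
* it is a cell socket, and it is the only unmatched socket in its cell.

While active sockets exist, select one by a fixed rule that ignores labels. Match it to the unmatched socket of the opposite kind in its layer with the largest label. Call the latter socket *chosen*.

Let $p_i$ and $q_i$ be the labels of the most recently chosen key socket and cell socket in layer $i$. Initially both are $1$. Given the history, the labels of unmatched sockets are independent and uniform below their respective thresholds. So every partner is uniform, and the partial matching extends to a uniform matching.

By induction, peeling removes every key that has a matched socket. Indeed, when a cell socket is active, all other incidences of its cell belong to keys that peeling removes.

For any vector $p$, call a key *low* if all its labels are below the entries of $p$ for their layers. Let $\mathcal K_i(p)$ count the sockets of low keys in layer $i$. For $q\in[0,1]$, let $\mathcal C_i(q)$ count the cell sockets in layer $i$ that have label below $q$ and share a cell with another such socket.

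Let $n\nu_i$ be the number of unmatched sockets of each kind in layer $i$ at termination. Then
$$n\nu_i=\mathcal K_i(p)=\mathcal C_i(q_i).\tag{8}$$
To see this, note that all sockets at or above their thresholds are matched, and all chosen sockets are at or above their thresholds. The first matched socket of a key must be chosen, and then all its other sockets get matched. This gives the first equality. If a cell has two or more sockets below its threshold, none of them can be the first to become active. If it has only one, that socket gets matched. This gives the second equality.

**Step 2: concentration.** Define
$$v_j(p)=\mathbf 1[1\le j\le L]\Big(\frac1W\sum_{i=j}^{j+W-1}p_i\Big)^{t-1},\qquad x_i(p)=\frac1W\sum_{j=i-W+1}^{i}v_j(p).$$
Put $\alpha_i=a\,x_i(1,\dots,1)$. For fixed $p$ and $q$,
$$\mathbb E\,\mathcal K_i(p)=n\,a\,p_ix_i(p),\qquad\mathbb E\,\mathcal C_i(q)=n\,\alpha_iq(1-e^{-\alpha_iq})+O^*(1).$$
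For the second formula, the number of sockets below $q$ in a given cell has mean $\alpha_iq$. It is a sum of $K$ independent, identically distributed contributions, each exceeding one with probability $O(t^2/n^2)$. It therefore equals one with probability $\alpha_iqe^{-\alpha_iq}+O^*(1/K)$.

Group the random choices by the key for which they were made. Changing one group changes either count by $O(t)$. McDiarmid's inequality bounds the probability of a deviation of $K^{2/3}$ by $2\exp(-\Omega(K^{1/3}/t^2))$.

Take a union bound over all arguments whose entries are multiples of $1/K$. By monotonicity, with probability $1-O(1/K)$, all counts are within $O^*(K^{2/3})$ of their means *simultaneously for all arguments*. In particular, layer $i$ has $n_i=\alpha_in+O^*(K^{2/3})$ sockets of each kind.

We need one more relation. When layer $i$ has $k$ unmatched sockets of each kind, its next step multiplies $p_iq_i$ by the maximum of $k$ independent uniform variables, independently of the past. The successive values of $p_iq_i$ can therefore be extended to the decreasing order statistics of $n_i$ uniform variables. The Dvoretzky–Kiefer–Wolfowitz inequality gives $n\nu_i=n_ip_iq_i+O(K^{2/3})$ in all layers, with probability $1-O(1/K)$.

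Assume these events from now on, and put $\mu_i=\alpha_iq_i$. With (8), we obtain
$$\nu_i\approx p_i\mu_i\approx a\,p_ix_i(p)\approx\mu_i(1-e^{-\mu_i}),\tag{9}$$
where each error is $O^*(K^{-1/3})$.

**Step 3: a fixed-point inequality.** Let $\theta=K^{-1/6}$. Put $p_i'=p_i$ if $\nu_i\ge\theta$, and $p_i'=0$ otherwise. At most $(L+W)\theta n=O(\theta K)$ keys are low for $p$ but not for $p'$.

Suppose $p_i'\ge\sqrt\theta$. By (9) we have $\mu_i\ge\theta/2$, and hence
$$p_i\le1-e^{-\mu_i}+O^*(\theta).$$
Comparing $\mathcal K_i(p)$ with $\mathcal K_i(p')$ gives $p_i\mu_i\le a\,p_ix_i(p')+O^*(\theta)$. Thus $\mu_i\le a\,x_i(p')+O^*(\sqrt\theta)$, and
$$p_i'\le1-e^{-a x_i(p')}+O^*(K^{-1/12}).$$
This inequality is trivial when $p_i'<\sqrt\theta$. Since $e^a=O^*(1)$, every $i$ satisfies
$$p_i'\le f(x_i(p')),\qquad\text{where } f(x)=1-(1-\zeta)e^{-ax}\text{ and }\zeta=K^{-1/20}\le\varepsilon/10.\tag{10}$$

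**Step 4: the inequality has only small solutions.** For a sequence $v\in[0,1]^{\mathbb Z}$, define
$$x_i=\frac1W\sum_{j=i-W+1}^iv_j,\qquad z_j=\frac1W\sum_{i=j}^{j+W-1}f(x_i),\qquad(\Psi v)_j=\mathbf 1[j\ge1]\,z_j^{t-1}.$$
The map $\Psi$ preserves coordinatewise order and maps nondecreasing sequences to nondecreasing sequences. By (10), $v(p')\le\Psi v(p')$. Iterating $\Psi$ from the all-ones sequence therefore converges to a nondecreasing fixed point $v\ge v(p')$.

For this fixed point, let $x=\lim_{j\to\infty}v_j$ and $y=f(x)$. Then $x=y^{t-1}$. Exchanging sums and then summing by parts gives
$$\begin{aligned}
\sum_if(x_i)(x_i-x_{i-1})&=\sum_jz_j(v_j-v_{j-1})\\
&=xy-\sum_{j\ge1}z_j^{t-1}(z_{j+1}-z_j)\\
&\ge xy-\int_0^yz^{t-1}\,dz=xy-\frac{xy}t.
\end{aligned}$$
The left side is a Riemann sum with steps at most $1/W$, so it is at most $\int_0^xf+1/W$. With $\mu=ax$, direct integration gives
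$$a\Big(xy-\int_0^xf\Big)=(1-\zeta)\big(1-(1+\mu)e^{-\mu}\big).$$
Consequently
$$\psi(\mu):=1-(1+\mu)e^{-\mu}-\mu/t\le a/W+\zeta\le\varepsilon/5.$$

The function $\psi$ is concave on $[1,a]$. For small $\varepsilon_0$ we have $t\ge10$, so $\psi(1)>0.16$. The choice of $t$ also gives
$$\psi(a)\ge\varepsilon-(1+a)e^{-a}\ge\varepsilon/2.$$
Hence $\mu<1$. It follows that $y\le\min\{2/3,\mu+\zeta\}$, and so
$$\mu=ay^{t-1}\le t(2/3)^{t-2}(\mu+\zeta)\le(\mu+\zeta)/2.$$
Thus $a\,x_i(p')\le\mu\le\zeta$ for all $i$. The number of unpeeled keys is at most
$$O(\theta K)+\sum_i\mathcal K_i(p')=O(\zeta K).\qquad∎$$

## 4. The efficient sketch

The construction first recovers a short *name* for each key, by table lookup. Once the names are known, the remaining bits sit at known locations and can be peeled without checksums or purity tests.

Several ideas come from earlier work. We use invertible hashing as in [ANS] and a small repair sketch as in [BKW, KPW]. The advantage of known locations is also exploited in [LXYZ].

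In this section, *whp* means with probability $1-O(d^{-A-1})$. Constants may depend on $A$.

For keys from a universe of size $U\ge d$, we use $O(1)$-wise independent hash functions with ranges of size at most $U$. We implement them as polynomials modulo a prime of size $\Theta(U^{A+5})$, reduced modulo the range. They take $O(\log U)$ bits and constant time. Resampling values in the last incomplete residue interval would make them exactly uniform. Whp this changes none of our $O(\sqrt d)$ functions, so we analyze them as exactly uniform.

### 4.1 Buckets and repair

Let $N_*$ be the power of two in $[u/\sqrt d,2u/\sqrt d)$. Put
$$G=\lceil u/N_*\rceil,\qquad D=\lceil d/G+d^{1/3}\rceil.$$
Both $G$ and $D$ are $\Theta(\sqrt d)$, and $N_*/D\ge3$.

Write a key as $(i,z)\in[G]\times[N_*]$. Apply the bijection
$$(i,z)\mapsto(i+f(z)\bmod G,\ z),$$
where $f$ is $2k$-wise independent. Call the first coordinate the *bucket*.

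The load of a bucket is a sum of $2k$-wise independent indicators, one for each $z$, with total mean at most $d/G$. The $2k$-th moment bound shows that it exceeds $D$ with probability $O(d^{-k/6})$. For a sufficiently large constant $k$, whp no bucket has more than $D$ keys.

An *$N$-sketch* is a linear sketch that recovers whp any fixed subset of $[G]\times[N]$ with at most $D$ keys per bucket. Throughout, $N$ is a power of two. Our space target is
$$E(N)=GN\,h(D/N).$$
We use two estimates:
$$E(N2^q)\ge E(N)+qGD,\qquad E(N_*)\le(1+O(d^{-1/6}))B.\tag{11}$$
The first holds because $(N-D)\log\frac N{N-D}$ increases with $N$. For the second, $GN_*$ and $GD$ exceed $u$ and $d$ by factors of at most $1+O(d^{-1/6})$. The function $x\,h(y/x)$ is homogeneous and increases in both arguments for $y\le x/2$. Finally, $u\,h(d/u)\le B+\log(u+1)$.

**Lemma 6 (repair).** Suppose a linear sketch on $[G]\times[N]$ treats the buckets separately, with independent randomness. Suppose that on each bucket with at most $D$ keys, it outputs $O(D)$ keys whose symmetric difference from the true contents has expected size at most $\theta D$. Assume $d^{-1/8}\le\theta=O(1)$.

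Then it can be made an $N$-sketch using $O(\theta d\log(GN))$ additional bits, $O(1)$ additional update time and $O(d)$ additional decoding time.

*Proof.* By Hoeffding's inequality, the total error is at most $F=\lceil2\theta GD\rceil$, except with probability $e^{-\Omega(\theta^2G)}$. Maintain an independent linear sketch of capacity $F$. Toggle the proposed keys in a copy of it, decode the error set, and correct the output. The correction takes $O(d)$ time by radix sorting on $O(\log d)$-bit universal fingerprints.

The additional sketch uses two published results.

* If at most $F$ keys each choose a uniform cell in each of $k\ge3$ tables of suitable size $O(F)$, peeling fails with probability $O(F^{2-k})$ [GM].
* For every constant $c'$, there is a hash function with constant evaluation time and an $O(F)$-word description that is fully random on any fixed set of $O(F)$ inputs, except with probability $O(F^{-c'})$ [PP].

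Take $k$ and $c'$ to be large constants. In each cell, store the XOR of its keys and the XOR of their checksums $\chi(y)$. Here $\chi$ is an independent hash function with $O(\log d)$ output bits.

Consider peeling with perfect knowledge of which cells hold one key. This run examines $O(F)$ cell contents and does not depend on $\chi$. For a cell holding $j\ne1$ keys, the test
$$\chi(y_1\oplus\dots\oplus y_j)=\chi(y_1)\oplus\dots\oplus\chi(y_j)$$
is a nontrivial linear equation in the values of $\chi$. With sufficiently long checksums, whp none of these equations holds. Peeling with checksum tests then follows the ideal run. We stop it after $O(F)$ steps in any case. ∎

### 4.2 Short keys

**Lemma 7.** If $3\le N/D\le(\log d)^{O(1)}$, there is an $N$-sketch with $E(N)+O(d/(\log d)^{1/3})$ bits, constant update time and $O(d)$ decoding time.

*Proof.* Choose a power of two $Q$ such that $k=QD/N$ lies in $[(\log d)^{0.9},2(\log d)^{0.9})$. Then $Q=(\log d)^{O(1)}$. Put
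$$k'=\lceil k+k^{0.6}\rceil,\qquad\lambda=\lceil Q\,h(k'/Q)+k^{0.2}\rceil.$$
Note that $\lambda=O(k\log\log d)=o(\log d)$.

Each bucket has its own fully random tables $f:[Q]\to[N/Q]$ and $\Phi:[Q]\to\{0,1\}^\lambda$. Write a key in the bucket as $(z,a)\in[N/Q]\times[Q]$, and assign it to *group* $z+f(a)\bmod N/Q$. The group and $a$ determine the key. Each group stores the XOR of $\Phi(a)$ over its keys.

A lookup table maps each $\lambda$-bit string to a subset of $[Q]$ of size at most $k'$ with that XOR, if one exists. All tables together occupy $d^{1/2+o(1)}$ bits. Decoding a bucket takes $O(D)$ time and outputs $O(D)$ keys.

The load of a group is a sum of independent indicators, one for each $a$, with total mean at most $k$. It exceeds $k'$ with probability $e^{-\Omega(k^{0.2})}$. There are at most $2^{Qh(k'/Q)}$ candidate subsets. So the probability that a wrong candidate has the correct XOR is at most $2^{-k^{0.2}}$.

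A failed group causes at most $Q$ errors. Lemma 6 therefore applies with $\theta=(\log d)^{-2}$, at a cost of $O(d/\log d)$ bits.

By concavity, $h(k'/Q)\le(k'/k)h(k/Q)$. The groups thus occupy at most
$$(1+O(k^{-0.4}))E(N)+O(dk^{-0.8})$$
bits. Since $E(N)=O(d\log\log d)$, the claim follows. ∎

### 4.3 Lengthening the keys

**Lemma 8.** Let $0<\varepsilon\le\varepsilon_0$, let $K$ be an integer with $\varepsilon^{-C_0}\le K\le d^{1/20}$, and let $N\ge K^2D$. Any $N$-sketch can be extended to an $N2^q$-sketch using
$$(1+O(\varepsilon))qGD+O\big(K^{-1/20}d\log(GN2^q)\big)$$
additional bits. With $t$ as in Lemma 5, an update additionally changes at most $t$ cells of $q$ bits and $O(1)$ other words. The additional update and decoding times are $O(t)$ and $O(td)$.

*Proof.* Each bucket has its own mutually independent hash functions $f,g,g'$, each pairwise independent. Give a key $(z,y)\in[N]\times\{0,1\}^q$ the *name*
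$$a=z+f(y)\bmod N.$$
The pair $(a,y)$ determines the key. Two distinct keys have the same name with probability at most $1/N$.

An update toggles the name in the $N$-sketch. That sketch therefore represents the names of odd multiplicity. There are at most $D$ of them per bucket, and it recovers them whp.

Assign the name $a$ a *block* $g(a)\in[\lceil D/K\rceil]$ and an *identifier* $g'(a)\in[K^3]$. Put $K'=\lceil K+K^{2/3}\rceil$. Each block has the cells prescribed by Lemma 5 for $K'$ keys, with $q$ bits per cell. One table per bucket assigns to each identifier an independent tuple from the distribution of Lemma 5. The update XORs $y$ into the cells of that tuple in its block.

To decode, recover the names and distribute them into blocks. Their tuples are now known. Peel each block, reading $y$ from a cell with one remaining incidence and removing its contribution. This outputs at most one key per name.

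Call a block *good* if it contains at most $K'$ keys and their identifiers are distinct. In a good block the names are distinct, the tuples are independent, and every peeled key is correct. By Lemma 5, the good blocks of a bucket contribute $O(DK^{-1/20})$ expected errors.

A bad block contributes at most twice its number of keys. We bound the two kinds of bad blocks separately.

*Collisions.* The expected number of pairs of keys with the same block and identifier is at most
$$D^2/N+D^2(K/D)K^{-3}\le2D/K^2.$$
Hence bad blocks with at most $K'$ keys contain $O(D/K)$ keys in expectation.

*Overloads.* The load $X$ of a block has mean at most $K$. Its variance is at most $K+(D^2/N)(K/D)\le2K$. Therefore
$$\mathbb E\big[X\,\mathbf 1[X>K']\big]\le K\frac{\operatorname{Var}X}{K^{4/3}}+\frac{\operatorname{Var}X}{K^{2/3}}=O(K^{2/3}).$$
So overloaded blocks contain $O(DK^{-1/3})$ keys in expectation.

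Apply Lemma 6, with $\theta=\Theta(K^{-1/20})$, to the decoder that is given the true names of odd multiplicity. Its errors are independent across buckets, and whp the actual decoder coincides with it.

The block cells occupy $(1+O(\varepsilon))qGD$ bits, where we may assume $C_0\ge3$. The tables and polynomial hash functions occupy $O(d^{3/4}\log(GN2^q))$ bits. Both fit within the stated bound. ∎

### 4.4 Proof of Theorem 2

We may assume $\varepsilon\le\varepsilon_0$. It suffices to obtain overhead $O(\varepsilon)$ and then rescale $\varepsilon$. Put
$$K_1=\lceil(\log d)^{2C_0+40}\rceil,\qquad K_2=\lfloor d^{1/20}\rfloor.$$
Let $N_i$ be the smaller of $N_*$ and the least power of two that is at least $K_i^2D$. Choose $c$ so small that $K_2\ge\varepsilon^{-C_0}$ and $K_2^{-1/20}\le\varepsilon$. Build the sketch in three stages.

1. Lemma 7 gives an $N_1$-sketch.
2. If $N_2>N_1$, apply Lemma 8 with $K_1$ and accuracy $\max\{\varepsilon,(\log d)^{-2}\}$. Here $q_1=\log(N_2/N_1)=O(\log d)$. This adds $(1+O(\varepsilon))q_1GD+O(d/\log d)$ bits.
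3. If $N_*>N_2$, apply Lemma 8 with $K_2$, accuracy $\varepsilon$ and $q_2=\log(N_*/N_2)$. In this case $u=\Omega(d^{1.1})$, so $d\log u=O(B)$. This adds $(1+O(\varepsilon))q_2GD+O(\varepsilon B)$ bits.

By (11), the total is $(1+O(\varepsilon))B+O(d/(\log d)^{1/3})$. Every stage is linear. The running times and failure probabilities add up to the claimed bounds.

For the last assertion, apply Lemma 8 only once, from $N_1$ to $N_*$, with $K_1$ and accuracy $\Theta(\varepsilon)$. Since $\log u=O(\log d)$, its repair sketch costs $O(d/\log d)$ bits. All additive terms are now $o(\varepsilon B)$.

Take $w=q=\log(N_*/N_1)=b-O(\log\log d)$, and align the block cells with memory cells. An update changes at most $t$ block cells and $O(1)$ other fields of $O(w)$ bits. It therefore changes at most $t+O(1)$ cells. ∎

## 5. Proof of Theorem 3

Use $m=\lfloor(1+\varepsilon)B/w\rfloor=\Theta(d)$ cells. For large $C$ we have $mw\ge(1+\varepsilon/2)B$. Let $t=\lceil C'\log(1/\varepsilon)\rceil$, where $C'$ is a large constant.

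Each key chooses $t$ independent uniform cells, and an independent uniform word to XOR into each. The decoder returns a smallest set with the stored sketch.

Fix $S$ with $|S|\le d$. Failure requires a set $S'\ne S$ with $|S'|\le|S|$ and the same sketch. Put $X=S\setminus S'$ and $j=|X|$. Then $j\ge1$ and $|S'\setminus S|\le j$. Each $X$ thus corresponds to at most $2\binom uj$ sets $S'$.

Let $\Gamma(X)$ be the set of cells chosen by the keys of $X$. Given all cell choices, the two sketches agree with probability at most $2^{-w|\Gamma(X)|}$. We bound the total contribution of three cases.

**Case 1: $j\le d/2$.** Fix a large constant $C_1$ and put $g=\lfloor\min\{C_1j,0.9m\}\rfloor$. Then $g/m=\Theta(j/d)$ and $g/m\le0.9$. For $C'$ large in terms of $C_1$, the probability that some $X$ of size $j$ has $|\Gamma(X)|\le g$ is at most
$$\binom dj\binom mg(g/m)^{tj}\le\Big[\frac{ed}j\Big(\frac{em}g\Big)^{C_1}\Big(\frac gm\Big)^t\Big]^j\le(g/m)^{tj/2}.$$
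Splitting the sum at $j=\sqrt d$ shows that these bounds total $O(d^{-A-1})$.

Outside this event, each candidate has probability at most $2^{-w\min\{C_1j,0.9m\}}$. There are at most $\min\{2u^{2j},2^{0.6B}\}$ candidates for each $j$. Their total contribution is $O(d^{-A-1})$.

For the remaining cases, write $Y(X)=m-|\Gamma(X)|$.

**Case 2: $j>d/2$ and $\varepsilon\le d^{-\gamma/2}$.** Now $t$ is at least a large multiple of $\log d$. Summing over the possible sets of missed cells gives
$$\mathbb E\,2^{wY(X)}\le(1+2^we^{-tj/m})^m\le2.$$
There are at most $2^{B+1}$ candidates altogether. They contribute at most $4\cdot2^{-\varepsilon B/2}$, which is $O(d^{-A-1})$ for large $C$.

**Case 3: $j>d/2$ and $\varepsilon>d^{-\gamma/2}$.** Put $i=d-j$ and $g=\lceil\beta(i+\varepsilon d)\rceil$. Here $\beta>0$ is a constant with $\beta w\le(\gamma/8)\log d$. The probability that some $X$ of size $j$ has $Y(X)\ge g$ is at most
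$$\binom di\binom mg e^{-gtj/m}\le2^{O(g\log(1/\varepsilon))}e^{-\Omega(gt)}\le e^{-g}.$$
Since $g\ge\beta\sqrt d$, this is negligible even after summing over $i$.

Otherwise $2^{wY(X)}\le d^{\gamma i/8}2^{\varepsilon B/8}$, because $B\ge\gamma d\log d$. Also $\binom uj\le2^B(2d/u)^i$. The candidates therefore contribute at most
$$2\cdot2^{-3\varepsilon B/8}\sum_i\binom di(2d^{-7\gamma/8})^i\le2\cdot2^{-3\varepsilon B/8}\exp(2d^{1-7\gamma/8})=O(d^{-A-1}).$$

For large $d$, the total failure probability is at most $d^{-A}$. ∎

## 6. What remains open

Our efficient decoder needs about $d/(\log d)^{1/3}$ redundant bits. Below that level, Theorem 3 attains the optimal update cost only with exhaustive decoding. Our constructions also have large constants. They do not cover the multisets of [KPW] or the exponentially small failure probabilities of [LXYZ].
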